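\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\Tl}{\mathbf T_{\textup{loc}}}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ch}{\operatorname{ch}}

\title[Local $Tb$ Theorem: The Optimal Bound]{On the Local $Tb$ Theorem: The Optimal Bound, with and without the Duality Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42B20; Secondary: 42B25, 60G46}
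\keywords{Local $Tb$ theorem, accretive system, sharp constant, corona, Cotlar inequality}

\begin{document}

\begin{abstract}
Suppose that a Calder\'on--Zygmund operator and its adjoint admit systems of $p_1$- and $p_2$-accretive functions with constant $\A$ and testing constant $\Tl$. We prove that the norm of the operator is at most a multiple of $\A^{1+(p_1'+p_2')/2}(1+\Tl)$, and that this bound is optimal. It holds under the duality assumption $1/p_1+1/p_2\le1$. For qualitatively bounded kernels it also holds in a range beyond duality, which contains all $p_1=p_2>1$ with $p_1\ge 2-2/n$, and it holds for all exponents if the testing is done on doubled cubes. The main point is that the size of the test functions does not have to be added to the testing constant. This rests on a Cotlar inequality that is averaged over many scales, and is allowed to fail on a Carleson family of cubes.
\end{abstract}

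\maketitle

\section{Introduction}

A local $Tb$ theorem estimates a singular integral through its action on one test function for each cube. The first result of this kind is due to Christ \cite{Ch}, and it grew out of the $T1$ theorem of David and Journ\'e \cite{DJ}. Hofmann's survey \cite{Ho} describes later versions and their applications. Once the kernel is normalized, the hypotheses contain two constants, one for the test functions and one for their images. We ask how the norm of the operator depends on them. We find the exact order of growth in the setting of Lacey and V\"ah\"akangas \cite{LV}, and show that it persists well beyond their duality assumption.

By a \emph{Calder\'on--Zygmund operator} we mean a bounded operator $T$ on $L^2(\mathbf R^n)$, of norm $\mathbf T$, which is given off the support of $f$ by $Tf(x)=\int K(x,y)f(y)\,dy$. For some $0<\eta\le1$, the kernel satisfies $|K(x,y)|\le|x-y|^{-n}$ and
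\begin{equation}
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\frac{|x-x'|^\eta}{|x-y|^{n+\eta}}\,,\qquad |x-x'|<\tfrac12|x-y|\,.
\end{equation}
We say that $T$ \emph{has a bounded kernel} if $K$ is bounded and the integral formula holds for all $x$. As in \cite{HN}, this assumption is qualitative: no estimate depends on $\sup|K|$.

\begin{definition}
Let $1<p<\infty$ and $\A>1$. Functions $b_Q$, indexed by cubes, form a \emph{system of $p$-accretive functions with constant $\A$} if $b_Q$ vanishes off $Q$, $\int b_Q=|Q|$, and $\|b_Q\|_p\le\A|Q|^{1/p}$.
\end{definition}

Here is our main result. We write $p'=p/(p-1)$.

\begin{theorem}\label{t.main}
Let $1<p_1,p_2<\infty$ and $\kappa:=1+\frac12(p_1'+p_2')$. Let $T$ be a Calder\'on--Zygmund operator, and let $\{b^j_Q\}$, $j=1,2$, be systems of $p_j$-accretive functions with constant $\A$ such that, for all dyadic cubes $Q$,
\begin{equation}\label{e.test}
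\int_Q|Tb^1_Q|^{p_2'}\le\Tl^{p_2'}|Q|\,,\qquad\int_Q|T^*b^2_Q|^{p_1'}\le\Tl^{p_1'}|Q|\,.
\end{equation}
Then
\begin{equation}\label{e.main}
\mathbf T\lesssim_{n,\eta,p_1,p_2}\A^{\kappa}(1+\Tl)
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(i)] $1/p_1+1/p_2\le1$.
\item[(ii)] $T$ has a bounded kernel, $(n-1)(1/p_1+1/p_2)\le n$, and $|p_1'-p_2'|<2$.
\item[(iii)] $T$ has a bounded kernel, and \eqref{e.test} holds with the integrals taken over $2Q$.
\end{enumerate}
If the condition $|p_1'-p_2'|<2$ is dropped from \textup{(ii)}, then \eqref{e.main} holds with the term $\A^{\max\{p_1',p_2'\}}\log^3(2\A)$ added to the right side.
\end{theorem}

The estimate cannot be improved in any of the three cases.

\begin{theorem}\label{t.sharp}
Given $n$, $\eta$ and $1<p_1,p_2<\infty$, there are $c,C>0$ with the following property. For all $\A\ge C$ and $\Tl>0$, there are a Calder\'on--Zygmund operator with a bounded kernel and systems of $p_j$-accretive functions with constant $\A$, such that \eqref{e.test} holds for all cubes, with the integrals taken over $2Q$, and $\mathbf T\ge c\A^\kappa\Tl$.
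\end{theorem}

Thus the best constant in the inequality $\mathbf T\le C(\A)(1+\Tl)$ is of order $\A^\kappa$. For $p_1=p_2=2$ it is of order $\A^3$.

With an unspecified dependence on $\A$, case (i) is due to Auscher and Yang \cite{AY}, who reduced it to the perfect dyadic theorem of \cite{AHMTT}. Direct proofs were given by Auscher and Routin \cite{AR} and in \cite{LV}. In the same sense, case (iii) is the theorem of Hyt\"onen and Nazarov \cite{HN}. Without the doubled cubes, the case $1/p_1+1/p_2>1$ is known as Hofmann's problem. Martikainen, Mourgoglou and Tolsa \cite{MMT} treated exponents $p_1,p_2\le2$ with $1/p_1+1/p_2<1+1/(n\max\{p_1,p_2\})$ for antisymmetric kernels, and Merlo, Mourgoglou and Puliatti \cite{MMP} recently removed the antisymmetry. These two papers allow non-doubling measures, which we do not consider. None of the works above determines the dependence on $\A$. The closest quantitative study known to us is that of Salomone \cite{Sa}, which concerns dyadic operators whose adjoint is tested on the constant function.

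The delicate feature of \eqref{e.main} is the factor $1+\Tl$. A kernel of unit size can map a function of norm $\A$ to another function of norm $\A$. For this reason the reduction to the perfect dyadic case replaces $\Tl$ by $\A+\Tl$, as does an application of Hardy's inequality to a test function. By Theorem~\ref{t.sharp}, after such a step one cannot do better than $\A^{\kappa+1}$. Most of our work goes into avoiding this loss, in the dual range and beyond it.

Two questions are left open. We do not know if the extra term at the end of Theorem~\ref{t.main} is needed. It does not affect the coefficient of $\Tl$, which is optimal there as well. Also, our upper and lower bounds match for $\Tl\ge1$, and we do not determine the behavior as $\Tl\to0$.

\subsection*{Outline of the proof}
In \S\ref{s.model} we subtract from $T$ a dyadic model, in the manner of Figiel \cite{Fi} and of \cite{AY}. To a test function $u$ and a cube $Q$ we attach a number $\mu_Q(u)$. It is the contribution to $Tu$ on $Q$ that comes from outside of $Q$, divided by the average of $u$. The increments of $\mu_Q(u)$ are those of $T1$, up to terms that we can control as long as $\mu_Q(u)$ is bounded.

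The corona is built in \S\ref{s.corona}. A test function of constant $\A$ remains accretive on a portion $\A^{-p'}$ of its cube. We arrange the stopping trees in levels, so that each cube uses the best test function that it inherits. In \S\ref{s.main} we sum the increments, using a Bellman function argument in the spirit of \cite{NTV}. We first estimate $T1-T^*1$, and then $T1$.

It remains to bound $\mu_Q(u)$. The Cotlar inequalities of \cite{HN,MMT} do this by pairing $u$ with the test function of the other type on $Q$. At best this gives $\A(\A+\Tl)$. In \S\ref{s.bad} we prove the bound $\A(1+\Tl)$ outside of a family of bad cubes. If $\mu_Q(u)$ is large, the two functions must interact strongly on each of many consecutive scales. Orthogonality forbids this, unless one of them concentrates where the other one changes, and the levels of the corona limit how often that happens. The interaction is measured across cutoffs that are constant wherever $u$ is too concentrated. Adapting the boundary to $u$ is an idea from \cite{MMT}, and the resulting gain of one dimension is like the one found by Bella and Sch\"affner \cite{BS} for elliptic equations. Theorem~\ref{t.sharp} is proved in \S\ref{s.example}.

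\subsection*{Notation}
Distances are taken in the supremum norm. A cube $Q$ has center $x_Q$ and side length $\ell Q$, and $\av f_Q$ is the average of $f$ over it. Until \S\ref{s.example}, all cubes other than dilates such as $3Q$ are dyadic. The children of $Q$ form $\ch(Q)$, and the \emph{depth} of $Q\subseteq R$ is $\log_2(\ell R/\ell Q)$. We write $D_Qf=\sum_{Q'\in\ch(Q)}(\av f_{Q'}-\av f_Q)\one_{Q'}$ and $d_Qf=\|D_Qf\|_\infty$, and $M$ is the maximal function.

The pairing $\av{f,g}$ is bilinear. After conjugating $b^2_Q$, we may take $T^*$ to be the transpose. We set $T^1=T$, $T^2=T^*$, and always $\{j,k\}=\{1,2\}$. Implied constants depend only on $n,\eta,p_1,p_2$. We may assume that $\A\ge2$ and $p_1\le p_2$, and we put
\begin{equation}
\B=1+\Tl\,,\qquad L=\A\B\,,\qquad\delta_j=\A^{-p_j'}\,.
\end{equation}
Then $\delta_1\le\delta_2$, and the right side of \eqref{e.main} is $L(\delta_1\delta_2)^{-1/2}$.

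\section{The Dyadic Model}\label{s.model}

\subsection{A Square Function}
Let $\epsilon=\eta/2$ and $w_Q(y)=(1+|y-x_Q|/\ell Q)^{-n-\epsilon}$. Call $\psi$ a \emph{molecule for $Q$} if $|\psi|\le w_Q$ and
\[
|\psi(y)-\psi(y')|\le(|y-y'|/\ell Q)^\epsilon w_Q(y)\,,\qquad|y-y'|\le\ell Q\,.
\]
Let $\Sigma_P$ be the union of the boundaries of the children of $P$. For $\ell Q\le\ell P$, put
\[
e(P,Q)=e(Q,P)=|Q|\Bigl(1+\frac{\dist(Q,\Sigma_P)}{\ell Q}\Bigr)^{-\epsilon}\Bigl(1+\frac{\dist(P,Q)}{\ell P}\Bigr)^{-n}.
\]
We define
\[
\widetilde d_Qf=\frac1{|Q|}\sum_Pe(P,Q)\,d_Pf\,,\qquad o_Qf=\frac1{|Q|}\sum_{I\subseteq Q}\frac{\ell I}{\ell Q}|I|\,\widetilde d_If\,,\qquad\mathsf Sf=\Bigl[\sum_Q(o_Qf)^2\one_Q\Bigr]^{1/2}.
\]
Note that $d_Qf\le\widetilde d_Qf\le o_Qf$. The function $\mathsf Sf$ is a dyadic relative of Wilson's intrinsic square function \cite{Wi}.

Suppose that $\ell Q\le\ell P$ and $P\ne Q$. Then $D_Pf-\av{D_Pf}_Q$ vanishes within distance $\dist(Q,\Sigma_P)$ of $Q$, and it equals $D_Pf$ if $Q\cap P=\emptyset$. Therefore
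\begin{equation}\label{e.large}
\int|D_Pf-\av{D_Pf}_Q|\,w_Q\lesssim e(P,Q)\,d_Pf\,.
\end{equation}

\begin{lemma}\label{l.square}
Let $1<p<\infty$ and $f\in L^p$. Then $\|\mathsf Sf\|_p\lesssim_p\|f\|_p$. If $\psi$ is a molecule for $Q$, then
\begin{equation}\label{e.molecule}
|\av{f,\psi}|\lesssim|Q|\bigl(|\av f_Q|+\widetilde d_Qf\bigr)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $y_Q,z_P\ge0$ and $Y_\ell=\sum_{\ell Q=\ell}y_Q\one_Q$. Fix $1<t<\min\{2,p,p'\}$, a cube $P$, and $s\ge0$. The function $\sum_{\ell Q=2^{-s}\ell P}e(P,Q)|Q|^{-1}\one_Q$ is dominated by $(1+2^s\dist(\cdot,\Sigma_P)/\ell P)^{-\epsilon}$ on $3P$, and by $2^{-\epsilon s}w_P$ elsewhere. By H\"older's inequality, for some $c>0$,
\[
\sum_{\ell Q=2^{-s}\ell P}e(P,Q)y_Q\lesssim2^{-cs}|P|\inf_P\bigl(MY_{2^{-s}\ell P}^t\bigr)^{1/t}.
\]
Multiply by $z_P$, sum over $P$ and $s$, and use the Cauchy--Schwarz and Fefferman--Stein inequalities. Together with the symmetric estimate for $\ell P<\ell Q$, this gives
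\[
\sum_{P,Q}e(P,Q)z_Py_Q\lesssim\Bigl\|\Bigl[\sum_Pz_P^2\one_P\Bigr]^{1/2}\Bigr\|_p\Bigl\|\Bigl[\sum_Qy_Q^2\one_Q\Bigr]^{1/2}\Bigr\|_{p'}.
\]
For $z_P=d_Pf$, the first factor is $\lesssim\|f\|_p$ by the dyadic Littlewood--Paley inequality. By duality, the square function formed with $\widetilde d_Qf$ is bounded on $L^p$. Since $o_Qf=\sum_s2^{-s}\av{\sum_{\ell I=2^{-s}\ell Q}\widetilde d_If\,\one_I}_Q$, the Fefferman--Stein inequality gives the bound for $\mathsf S$.

For \eqref{e.molecule}, expand $f-\av f_Q=\sum_P(D_Pf-\av{D_Pf}_Q)$. Use \eqref{e.large} if $\ell P>\ell Q$. If $\ell P\le\ell Q$, then $\av{D_Pf}_Q=0$, and the cancellation of $D_Pf$ gives
\[
|\av{D_Pf,\psi}|\lesssim|P|(\ell P/\ell Q)^\epsilon w_Q(x_P)\,d_Pf\lesssim e(P,Q)\,d_Pf\,.\qedhere
\]
\end{proof}

\subsection{The Model Operator}
Since $T$ is assumed to be bounded, it is bounded on every $L^p$, the functions $a^j=T^j1$ are in $BMO$, and the numbers $m_Q=\av{T^j\one_Q}_Q$ are bounded and independent of $j$. These facts are only used qualitatively. Put $m_Q^+=\sum_{Q'\in\ch(Q)}m_{Q'}\one_{Q'}$ and
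\begin{equation}\label{e.alpha}
\alpha^j_Q=D_Qa^j-m_Q^++m_Q\one_Q\,,\qquad\omega_Q=\alpha^1_Q-\alpha^2_Q=D_Q(a^1-a^2)\,.
\end{equation}
The model operator is $\mathsf T^j=\sum_Q\mathsf T^j_Q$, where
\[
\mathsf T^j_Qf=\av f_QD_Qa^j+D_Q(m_Q^+D_Qf)+\av{D_Qf\cdot D_Qa^k}_Q\one_Q\,.
\]
The transpose of $\mathsf T^j_Q$ is $\mathsf T^k_Q$. The standard bounds for dyadic paraproducts and martingale transforms show that the series converges unconditionally in $L^p$, and that
\begin{equation}\label{e.modelnorm}
\|\mathsf T^j\|_{L^p\to L^p}\lesssim_p\sup_Q|m_Q|+\|a^1\|_{BMO_d}+\|a^2\|_{BMO_d}\,,
\end{equation}
where $BMO_d$ is dyadic $BMO$. Let $\mathsf E^j=T^j-\mathsf T^j$.

\begin{lemma}\label{l.model}
We have $\|\alpha^j_Q\|_\infty\lesssim1$, and $\|\mathsf E^j\|_{L^p\to L^p}\lesssim_p1$ for $1<p<\infty$.
\end{lemma}

\begin{proof}
The kernel estimates give $|\av{T^j\one_{Q''},\one_{Q'}}|\lesssim|Q|$ for distinct children of $Q$, and
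\begin{equation}\label{e.off}
|T^kD_Qg|\lesssim d_Qg\Bigl(w_Q+\one_{3Q}\log\frac{2\ell Q}{\dist(\cdot,Q)}\Bigr)\qquad\text{off }Q\,.
\end{equation}
On a child $Q'$ we have $\alpha^j_Q=\av{T^j\one_{Q\setminus Q'}}_{Q'}+D_Q(T^j\one_{Q^c})$, so the first claim follows.

Next, we claim that $|\av{\mathsf E^jD_Pf,D_Qg}|\lesssim e(P,Q)\,d_Pf\,d_Qg$. By transposition we may assume that $\ell Q\le\ell P$. If $P=Q$, the model removes the terms in which a child is paired with itself, and the other terms were estimated above. If $P\ne Q$, then
\[
\av{\mathsf E^jD_Pf,D_Qg}=\av{D_Pf-\av{D_Pf}_Q,T^kD_Qg}\,,
\]
and the first function vanishes on $Q$. Now use \eqref{e.off} and \eqref{e.large}. The logarithm contributes only if $\dist(Q,\Sigma_P)\le\ell Q$, in which case $e(P,Q)\simeq|Q|$. Summing the claim, we get $|\av{\mathsf E^jf,g}|\lesssim\int\mathsf Sf\,\mathsf Sg$, and Lemma~\ref{l.square} applies.
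\end{proof}

\subsection{The Exterior Part}
For $f\in L^p$, let $X^j_Qf$ be the constant value on $Q$ of $\sum_{P\supsetneq Q}\mathsf T^j_Pf-m_Q\av f_Q$.

A \emph{test function of type $j$} is one of the functions $u=b^j_S$. We consider it only on cubes $Q\subseteq S$, and we omit the index $j$ from $X^j_Qu$. Put $U=Mu+|\mathsf E^ju|+\mathsf Su$, and
\[
\N_Q(u)=\av{U^{p_j}}_Q^{1/p_j}\,,\qquad\tau_Q(u)=\av{|T^ju|^{p_k'}}_Q^{1/p_k'}\,,\qquad\mu_Q(u)=\frac{X_Qu}{\av u_Q}\,.
\]
For a test function called $v$, the majorant is called $V$. By the two lemmas above, $\N_S(u)\lesssim\A$, and by hypothesis $\tau_S(u)\le\B$.

\begin{lemma}\label{l.X}
The following statements hold.
\begin{enumerate}
\item On each child $Q'$ of $Q$, we have $X^j_{Q'}f-X^j_Qf=\av f_Q\,\alpha^j_Q+\av{\alpha^k_QD_Qf}_Q$. In particular, $|X^j_{Q'}f-X^j_Qf|\lesssim\sum_{Q''\in\ch(Q)}|\av f_{Q''}|$.
\item If $f$ vanishes off $Q$, then $|X^j_Qf|\lesssim|\av f_Q|$.
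\item If $f\in L^p$ and $g\in L^{p'}$, then $\av g_QX^j_Qf-\av f_QX^k_Qg=\av{g\mathsf T^jf-f\mathsf T^kg}_Q$.
\item If $u$ has type $j$, then $|X_Qu-T^j(u\one_{(2Q)^c})(x_Q)|\lesssim\N_Q(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference in (1) is $\mathsf T^j_Qf-m_{Q'}\av f_{Q'}+m_Q\av f_Q$. Insert $D_Q(m_Q^+D_Qf)=m_Q^+D_Qf-\av{m_Q^+D_Qf}_Q$ and use \eqref{e.alpha}. For (2), sum (1) over the ancestors $P$ of $Q$, and note that $X^j_Pf\to0$ as $P$ increases. For (3), observe that $\mathsf T^jf-X^j_Qf=m_Q\av f_Q+\sum_{P\subseteq Q}\mathsf T^j_Pf$ on $Q$. The right side is an operator on $L^p(Q)$, whose transpose is obtained by changing $j$ to $k$.

For (4), we have $X^j_Q(u\one_{Q^c})=\av{\mathsf T^j(u\one_{Q^c})}_Q$. By (2) and Lemma~\ref{l.model},
\[
X_Qu=\av{T^j(u\one_{Q^c})}_Q-\av{\mathsf E^ju}_Q+\av{\mathsf E^j(u\one_Q)}_Q+O(|\av u_Q|)=\av{T^j(u\one_{Q^c})}_Q+O(\N_Q(u))\,.
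\]
The oscillation of $T^j(u\one_{(2Q)^c})$ on $Q$ is $\lesssim\inf_QMu$. Finally,
\[
\int_Q|T^j(u\one_{2Q\setminus Q})|\lesssim\int_{2Q\setminus Q}|u|\log\frac{2\ell Q}{\dist(\cdot,Q)}\lesssim\int_QMu\,\log\frac{2\ell Q}{\dist(\cdot,\partial Q)}\lesssim|Q|\,\N_Q(u)\,.
\]
The middle step holds because the integral of $|u|$ over an outer layer of $Q$ is dominated by the integral of $Mu$ over the inner layer of the same width.
\end{proof}

\section{The Corona}\label{s.corona}

Fix a cube $Q^0$. Until \S\ref{s.example}, we only consider subcubes of $Q^0$ and their test functions.

\subsection{Stopping Trees}
Fix $C_0\ge16$ such that $\N_Q(b^j_Q)\le C_0\A$ for all $Q$ and $j$.

\begin{definition}
A test function $u$ of type $j$ has \emph{grade $\gamma>0$ at $Q$} if $\av u_Q\ne0$ and
\[
\N_Q(u)\le C_0\gamma^{-1/p_j'}|\av u_Q|\,,\qquad\tau_Q(u)\le C_0\B|\av u_Q|\,.
\]
\end{definition}

Thus $b^j_Q$ has grade $\delta_j$ at $Q$. All grades are $\lesssim1$, since $|\av u_Q|\le\N_Q(u)$.

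Suppose that $u$ has grade $\gamma$ at $S$. The \emph{stopping cubes} are the maximal $P\subsetneq S$ that violate one of the conditions
\begin{equation}\label{e.tree}
|\av u_P|\ge\tfrac18|\av u_S|\,,\qquad\N_P(u)\le8C_0\gamma^{-1/p_j'}|\av u_P|\,,\qquad\tau_P(u)\le8C_0\B|\av u_P|\,.
\end{equation}
The \emph{tree} with \emph{top} $S$ consists of the subcubes of $S$ that lie in no stopping cube. Let $G_S$ be the complement in $S$ of the stopping cubes. The \emph{activity} of a cube $Q$ in the tree is $1$ if $Q$ has a stopping child, and is $\min\{1,d_Qu/|\av u_Q|\}$ otherwise.

\begin{lemma}\label{l.tree}
We have $|S|+\sum_Q|Q|(\textup{activity of }Q)^2\lesssim|G_S|/\gamma$, where $Q$ runs over the tree.
\end{lemma}

\begin{proof}
Normalize $\av u_S=1$ and write $p=p_j$. By H\"older's inequality, the stopping cubes satisfy $\sum|P|\N_P(u)\le|S|\N_S(u)$, and likewise for $\tau$. So each condition in \eqref{e.tree} accounts for at most $|S|/8$ of the sum $\sum|P||\av u_P|$. It follows that
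\[
\tfrac12|S|\le\int_{G_S}|u|\lesssim|S|\Bigl(\frac{|G_S|}{\gamma|S|}\Bigr)^{1/p'}.
\]
Hence $|S|\lesssim|G_S|/\gamma$, and then also $\int_{G_S}|u|\lesssim|G_S|/\gamma$.

The cubes with a stopping child have total measure at most $2^n|S|$. For the others, use the function $\Psi(z)=|z|-\log(1+|z|)$ on $\mathbf C$. It satisfies $0\le\Psi(z)\le|z|$, and its Hessian is at least $(1+|z|)^{-2}$ times the identity. As $|\av u_Q|\ge\frac18$ in the tree, Taylor's formula gives
\[
\min\{1,d_Qu/|\av u_Q|\}^2\lesssim\av{\Psi(\av u_Q+D_Qu)}_Q-\Psi(\av u_Q)\,.
\]
Multiply by $|Q|$ and sum over the tree. The right side telescopes, and by Jensen's inequality the sum is at most $\sum_P|P||\av u_P|+\int_{G_S}|u|\lesssim|G_S|/\gamma$.
\end{proof}

\subsection{The Levels}
Let $\Omega$ be a family of cubes, at each of which a test function of grade $\gamma$ has been chosen. Grow a tree from each maximal cube of $\Omega$, then from the maximal cubes of $\Omega$ contained in the stopping cubes, and so on. This gives a \emph{forest} of disjoint trees that covers $\Omega$. The sets $G_S$ are disjoint, so Lemma~\ref{l.tree} gives
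\begin{equation}\label{e.forest}
\sum_{S\text{ a top}}|S|+\sum_{Q\text{ in the forest}}|Q|(\text{activity of }Q)^2\lesssim|Q^0|/\gamma\,.
\end{equation}

Let $\mathfrak F^j$ be the forest obtained from all cubes $Q$, with the functions $b^j_Q$ and $\gamma=\delta_j$. Put $\gamma_i=2^i\delta_2$ and $\mathfrak F_0=\mathfrak F^2$. For $i\ge1$, let $\mathfrak F_i$ be a forest with $\gamma=\gamma_i$, obtained from all the cubes at which some test function, of either type, has grade $\gamma_i$. Only $O(\log\A)$ of these forests are non-empty.

\begin{definition}
The \emph{level} $i(Q)$ is the largest $i$ for which $Q$ is in $\mathfrak F_i$. The tree of that forest which contains $Q$ is the \emph{leading tree} of $Q$, and its test function is the \emph{leader}. If the leader has type $j$, the \emph{companion} is the test function of the tree of $\mathfrak F^k$ that contains $Q$. We write $\mu_Q$ and $\nu_Q$ for the values of $\mu_Q(\cdot)$ at the leader and at the companion.
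\end{definition}

The construction ensures that
\begin{equation}\label{e.maximal}
\text{no test function has grade $\gamma_{i(Q)+1}$ at $Q$.}
\end{equation}
Put $\theta_Q=1$ if some child of $Q$ has a different leading tree. Otherwise, let $\theta_Q$ be the activity of $Q$ in its leading tree. Let $\bar\theta_Q$ be the maximum of $\theta_Q$ and the activities of $Q$ in $\mathfrak F^1$ and $\mathfrak F^2$. A child with a different leading tree is either a stopping cube, or a top in a forest of higher level. So \eqref{e.forest} implies
\begin{equation}\label{e.theta}
\sum_{i(Q)=i}|Q|\theta_Q^2\lesssim|Q^0|/\gamma_i\,,\qquad\sum_Q|Q|\bar\theta_Q^2\lesssim|Q^0|/\delta_1\,.
\end{equation}

We can now state our substitute for Cotlar's inequality. The \emph{$J$-window} with top $R$ is the family of subcubes of $R$ of depth less than $8J$. Let $\mathbf N$ be the upper bound claimed in Theorem~\ref{t.main} in the case at hand, and put $\lambda_0=L(\delta_2/\delta_1)^{1/2}$. Thus $\lambda_0/\delta_2=L(\delta_1\delta_2)^{-1/2}\le\mathbf N$.

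\begin{proposition}\label{p.bad}
For a sufficiently large constant $\Lambda$, the following statements hold.
\begin{enumerate}
\item The sum of $|Q|$ over the cubes with $|\mu_Q|>\Lambda\lambda_0$ is $\lesssim\mathbf N|Q^0|$.
\item For each $i$, the cubes of level $i$ with $\max\{|\mu_Q|,|\nu_Q|\}>\Lambda L$ are covered by $J$-windows with $J\lesssim\A$, whose tops satisfy $\sum|R|\lesssim|Q^0|/\delta_1$.
\end{enumerate}
\end{proposition}

The proof is given in \S\ref{s.bad}. We first show how the proposition is used.

\section{The Main Estimate}\label{s.main}

Let $u$ have type $j$, put $\xi=D_Qu/\av u_Q$, and suppose that $\theta:=\|\xi\|_\infty\le\frac14$. Write $\mu=\mu_Q(u)$, and let $\mu^+$ equal $\mu_{Q'}(u)$ on each child $Q'$. By Lemma~\ref{l.X}(1),
\begin{equation}\label{e.riccati}
\mu^+(1+\xi)=\mu+\alpha^j_Q+\av{\alpha^k_Q\xi}_Q\qquad\text{on }Q\,.
\end{equation}
Expand $(1+\xi)^{-1}$, and use $\alpha^k_Q-\alpha^j_Q=\pm\omega_Q$. This gives
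\begin{equation}\label{e.step}
\mu^+-\mu=\alpha^j_Q+\sigma+O\bigl((1+|\mu|)\theta^2+\|\omega_Q\|_\infty\theta\bigr)\,,\qquad\sigma:=-\mu\xi-\alpha^j_Q\xi+\av{\alpha^j_Q\xi}_Q\,.
\end{equation}
The function $\sigma$ has mean zero on $Q$.

\subsection{The Antisymmetric Term}

\begin{lemma}\label{l.omega}
For each $i$, we have $\sum_{i(Q)=i}|Q|\|\omega_Q\|_\infty^2\lesssim L^2\delta_1^{-1}|Q^0|$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the cubes of level $i$ that have $\bar\theta_Q\le\frac14$ and belong to none of the windows of Proposition~\ref{p.bad}(2). The other cubes of level $i$ have $\sum|Q|\lesssim\A\delta_1^{-1}|Q^0|$, and for these we use $\|\omega_Q\|_\infty\lesssim1$.

Of the leader and the companion, call $u^j$ the one of type $j$, and put $\rho_Q=\mu_Q(u^1)-\mu_Q(u^2)$. If $Q\in\mathcal G$, its children have the same level, leader and companion as $Q$. Moreover $|\rho_Q|+|\rho_{Q'}|\lesssim L$ for each child $Q'$, by \eqref{e.riccati}. Let $\rho^+$ equal $\rho_{Q'}$ on $Q'$. By \eqref{e.step}, $\rho^+-\rho_Q=\omega_Q+\sigma+\varepsilon$, where $\omega_Q$ and $\sigma$ have mean zero, $|\sigma|\lesssim L\bar\theta_Q$, and $|\varepsilon|\lesssim L\bar\theta_Q^2+\|\omega_Q\|_\infty\bar\theta_Q$. Therefore
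\begin{align*}
\av{|\rho^+|^2}_Q-|\rho_Q|^2&=2\operatorname{Re}\bigl(\overline{\rho_Q}\av\varepsilon_Q\bigr)+\av{|\omega_Q+\sigma+\varepsilon|^2}_Q\\
&\ge\tfrac12\av{|\omega_Q|^2}_Q-CL^2\bar\theta_Q^2-CL\bar\theta_Q\|\omega_Q\|_\infty\ge c\|\omega_Q\|_\infty^2-CL^2\bar\theta_Q^2\,.
\end{align*}
Multiply by $|Q|$, and sum over the $Q\in\mathcal G$ of depth less than $t$ in $Q^0$. The left side telescopes to at most $CL^2\sum|Q'|$, where $Q'$ runs over those children of such cubes that have depth $t$ or are not in $\mathcal G$. A child that is not in $\mathcal G$ is the top of a window, or has $\bar\theta_{Q'}>\frac14$. Hence $\sum|Q'|\lesssim|Q^0|/\delta_1$. Use \eqref{e.theta} and let $t\to\infty$.
\end{proof}

We sum over the levels, using $\log\A\lesssim1/\delta_2$ for the first inequality below, and the Cauchy--Schwarz inequality on each level for the second:
\begin{equation}\label{e.omega}
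\sum_Q|Q|\|\omega_Q\|_\infty^2\lesssim\mathbf N^2|Q^0|\,,\qquad\sum_Q|Q|\|\omega_Q\|_\infty\theta_Q\lesssim\sum_i\frac{L|Q^0|}{(\delta_1\gamma_i)^{1/2}}\lesssim\mathbf N|Q^0|\,.
\end{equation}

\subsection{The Drift Term}

\begin{lemma}\label{l.drift}
For every $t$, the sum of $\alpha^1_Q$ over the cubes of depth less than $t$ in $Q^0$ has $L^1$ norm $\lesssim\mathbf N|Q^0|$.
\end{lemma}

\begin{proof}
Put $\lambda=\Lambda\lambda_0$, and call $Q$ bad if $|\mu_Q|>\lambda$. Let $\chi:\mathbf C\to\mathbf C$ be smooth, with $\chi(z)=z$ for $|z|\le3\lambda$, $\chi(z)=0$ for $|z|\ge4\lambda$, and $|D^m\chi|\lesssim\lambda^{1-m}$ for $m\le2$. Let $\mu_Q^+$ equal $\mu_{Q'}$ on each child $Q'$. We claim that, on $Q$,
\begin{equation}\label{e.decomp}
\alpha^1_Q=\chi(\mu_Q^+)-\chi(\mu_Q)+\sigma_Q+\varepsilon_Q\,,
\end{equation}
where $\sigma_Q$ has mean zero and is constant on the children, and
\[
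|\sigma_Q|\lesssim\lambda\theta_Q+\|\omega_Q\|_\infty\,,\qquad|\varepsilon_Q|\lesssim\lambda\theta_Q^2+\|\omega_Q\|_\infty\theta_Q+\one_{\{Q\text{ is bad}\}}\,.
\]
If $\theta_Q>\frac14$, take $\sigma_Q=0$. Otherwise the children have the same leader as $Q$. If $\Lambda$ is large, \eqref{e.riccati} then gives $\frac45(|\mu_Q|-\lambda)\le|\mu_Q^+|\le\frac43(|\mu_Q|+\lambda)$. There are three cases.

If $|\mu_Q|\le\lambda$, then $\chi$ acts as the identity, and \eqref{e.decomp} follows from \eqref{e.step}. When the leader has type $2$, we include $\omega_Q$ in $\sigma_Q$. If $|\mu_Q|>6\lambda$, then both values of $\chi$ vanish, and we take $\varepsilon_Q=\alpha^1_Q$. If $\lambda<|\mu_Q|\le6\lambda$, then $\mu_Q^+-\mu_Q=-\mu_Q\xi+O(1+\lambda\theta_Q^2)$. So Taylor's formula gives \eqref{e.decomp} with $\sigma_Q=D\chi(\mu_Q)[\mu_Q\xi]$.

Now sum \eqref{e.decomp}. The terms with $\chi$ telescope to $O(\lambda)$. The $\sigma_Q$ are orthogonal. By \eqref{e.theta} and \eqref{e.omega}, their sum has $L^2$ norm $\lesssim(\lambda\delta_2^{-1/2}+\mathbf N)|Q^0|^{1/2}$. The same inequalities and Proposition~\ref{p.bad}(1) give $\sum\|\varepsilon_Q\|_1\lesssim(\lambda/\delta_2+\mathbf N)|Q^0|$. Since $\lambda/\delta_2\lesssim\mathbf N$, the proof is complete.
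\end{proof}

\subsection*{Proof of Theorem~\ref{t.main}, assuming Proposition~\ref{p.bad}}
We have
\[
\av{Tb^1_Q}_Q=m_Q+\av{b^1_Q(T^*\one_Q-m_Q)}_Q\,.
\]
By the kernel estimates, the $L^{p_1'}$ average on $Q$ of $T^*\one_Q-m_Q$ exceeds that of $a^2-\av{a^2}_Q$ by at most a constant. The latter average tends to zero as $Q$ shrinks to $x$, for almost every $x$. Hence $\limsup|m_Q|\lesssim\A+\B$ almost everywhere.

By \eqref{e.alpha}, the sum in Lemma~\ref{l.drift} equals $\av{a^1}_Q-m_Q-\av{a^1}_{Q^0}+m_{Q^0}$ on each cube $Q$ of depth $t$. Let $t\to\infty$. As the $m_Q$ are bounded, we obtain
\[
\int_{Q^0}\bigl|a^1-\av{a^1}_{Q^0}+m_{Q^0}\bigr|\lesssim\mathbf N|Q^0|\,.
\]
The cube $Q^0$ is arbitrary, so $\sup|m_Q|+\|a^1\|_{BMO_d}\lesssim\mathbf N$. By \eqref{e.omega}, also $\|a^1-a^2\|_{BMO_d}\lesssim\mathbf N$. Now \eqref{e.modelnorm} and Lemma~\ref{l.model} give $\mathbf T\lesssim\mathbf N$.\qed

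\section{The Bad Cubes}\label{s.bad}

In this section we prove Proposition~\ref{p.bad}. Throughout, $u$ and $v$ are test functions of types $j$ and $k$, and $p=p_j$, $q=p_k$.

\subsection{Exits from a Window}
Fix a $J$-window with top $R$. We will \emph{watch} either the leader of $R$ alone, in which case we put $\vartheta=\theta$, or both the leader and the companion, in which case we put $\vartheta=\bar\theta$. The \emph{exits} are the maximal cubes $P$ of the window such that $\vartheta_P=1$, or such that
\[
|\av u_{P'}-\av u_R|>\tfrac12|\av u_R|\quad\text{for some watched $u$ and some $P'\in\ch(P)$.}
\]
They form a family $\mathcal E(R)$, with union $F_R$. Let $\mathcal T(R)$ be the cubes of the window that lie in no exit. For $0\le t\le8J$, let $\mathcal P_t$ be the partition of $R$ into the exits of depth less than $t$ and the remaining cubes of depth $t$.

Every cube $Q$ of any $\mathcal P_t$ has the same level as $R$, and lies in the tree of each watched function $u$. By Lemma~\ref{l.X}(1), it satisfies
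\begin{equation}\label{e.watched}
|\av u_Q-\av u_R|\le\tfrac12|\av u_R|\,,\qquad|X_Qu-X_Ru|\lesssim J|\av u_R|\,.
\end{equation}
We also have
\begin{equation}\label{e.exit}
|F_R|\lesssim\sum_{Q\in\mathcal T(R)\cup\mathcal E(R)}|Q|\vartheta_Q^2\,.
\end{equation}
This is clear for the exits with $\vartheta_P=1$. For the others, sum $D_Qu$ over those $Q\in\mathcal T(R)\cup\mathcal E(R)$ with $\vartheta_Q<1$. The terms are orthogonal and $d_Qu\le\frac32\vartheta_Q|\av u_R|$. The sum exceeds $\frac12|\av u_R|$ in modulus on a child of each exit caused by $u$. So Chebyshev's inequality gives \eqref{e.exit}.

\subsection{The Flux through a Cutoff}
In this subsection and the next, we assume that $(n-1)(1/p+1/q)\le n$, and that $T$ has a bounded kernel if $1/p+1/q>1$. Fix an integer $g$ with $2n2^{-g}\le\frac1{32}$. The \emph{layer} of $Q$ is the set of its points within distance $2^{-g}\ell Q$ of $\partial Q$.

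\begin{lemma}\label{l.flux}
Let $\mathcal Q$ be a family of subcubes of $R$, and suppose that $\N_Q(u)\lesssim A'$ for $Q\in\mathcal Q\cup\{R\}$. For each $Q\in\mathcal Q$ there are a function $\varphi_Q$ and numbers $Z_Qu$, $Z_Qv$, $\Phi_Q$ with these properties.
\begin{enumerate}
\item $0\le\varphi_Q\le\one_Q$, $\varphi_Q=1$ on $Q$ outside of its layer, and $\varphi_Q$ has Lipschitz constant $\lesssim1/\ell Q$.
\item $|Z_Qu-X_Qu|\lesssim\N_Q(u)$ and $|Z_Qv-X_Qv|\lesssim\N_Q(v)$.
\item $\displaystyle\Bigl|Z_Qu\int\varphi_Qv-Z_Qv\int\varphi_Qu\Bigr|\lesssim\int_Q\bigl(|vT^ju|+|uT^kv|+|\av u_Q|V+|\av v_Q|U\bigr)+\Phi_Q$.
\item $\sum_{Q\in\mathcal Q}\Phi_Q\lesssim A'\N_R(v)|R|$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The cutoff.} Call $P\subseteq Q$ \emph{heavy} if $\av{U^p}_P>C_*(A')^p(\ell Q/\ell P)^{n-1}$, and \emph{light} otherwise. The maximal heavy cubes are disjoint, so their side lengths add up to $O(\ell Q/C_*)$. Choose $C_*$ so large that $Q$ is light, and that the cubes $7P$, with $P$ heavy, project on each coordinate axis to a set of length at most $2^{-g-2}\ell Q$. Take $\varphi=\varphi_Q$ to be a product of functions of one variable. Each factor passes between $0$ and $1$ at distances between $2^{-g-1}\ell Q$ and $2^{-g}\ell Q$ from the ends of the side of $Q$, and its derivative vanishes on the projected set. Then (1) holds, and $\varphi$ is constant on $7P$ for every heavy $P$.

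Let $K^j$ be the kernel of $T^j$. We start from the identity
\begin{equation}\label{e.comm}
\int\varphi\,(vT^ju-uT^kv)=\iint K^j(x,y)\bigl(\varphi(x)-\varphi(y)\bigr)u(y)v(x)\,dy\,dx\,.
\end{equation}
For a bounded kernel this is Fubini's theorem. If $1/p+1/q\le1$, it holds because $T$ differs from a weak limit of its truncations by a multiplication operator \cite[Ch.~I, \S7]{St}. Let $\zeta$ be smooth and even, with $\zeta=1$ for $|x|\le1$ and $\zeta=0$ for $|x|\ge2$. Put $\rho=2^{-g-5}\ell Q$, and split the kernel into a near part, $K^j(x,y)\zeta((x-y)/\rho)$, and a far part.

We will use that a function with H\"older exponent $\eta$ in each of two variables has mixed second differences of order $\epsilon=\eta/2$ in each, as one sees by taking a geometric mean.

\emph{The far part.} Let $Fu$ and $Fv$ be the results of applying the far parts of $T^j$ and $T^k$ to $u$ and $v$. This part of \eqref{e.comm} is $\int\varphi\,v\,Fu-\int\varphi\,u\,Fv$. Define $Z_Qu=Fu(x_Q)$ and $Z_Qv=Fv(x_Q)$. Then (2) follows from Lemma~\ref{l.X}(4). For $x,x'\in Q$, the difference of the far kernels at $x$ and $x'$ is $O(|Q|^{-1}(|x-x'|/\ell Q)^\epsilon)$ times a molecule for $Q$. By \eqref{e.molecule}, $\varphi\,(Fu-Z_Qu)$ is $O(|\av u_Q|+\widetilde d_Qu)$ times a molecule for $Q$. The same holds for $v$. By \eqref{e.molecule} again, the far part equals the expression on the left of (3), up to an error
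\[
O\bigl(|Q|(|\av u_Q|+\widetilde d_Qu)(|\av v_Q|+\widetilde d_Qv)\bigr)\,.
\]

\emph{The near part.} For each side length take a smooth partition of unity $\pi_I$, with $\pi_I$ supported in $3I$. The near part of $K^j(x,y)(\varphi(x)-\varphi(y))$ is the sum over $\ell I\le\rho$ of
\[
K_I(x,y)=K^j(x,y)\bigl(\varphi(x)-\varphi(y)\bigr)\pi_I(x)\Bigl[\zeta\Bigl(\frac{x-y}{\ell I}\Bigr)-\zeta\Bigl(\frac{2(x-y)}{\ell I}\Bigr)\Bigr]\,.
\]
This function is supported in $7I\times7I$. It has size $O(|I|^{-1}\ell I/\ell Q)$ and is H\"older continuous at the scale $\ell I$. Two applications of \eqref{e.molecule}, as above, give
\[
\Bigl|\iint K_I(x,y)u(y)v(x)\,dy\,dx\Bigr|\lesssim\frac{\ell I}{\ell Q}|I|\bigl(|\av u_I|+\widetilde d_Iu\bigr)\bigl(|\av v_I|+\widetilde d_Iv\bigr)\,.
\]
Moreover $K_I=0$ unless $\varphi$ is non-constant on $7I$. In that case $I\subset Q$, and all cubes between $I$ and $Q$ are light.

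Estimate $|\av u_I|+\widetilde d_Iu\le|\av u_Q|+\sum_{I\subseteq P\subseteq Q}\widetilde d_Pu$, do the same for $v$, and multiply out. In the double sum, sum first over $I$ and then over the smaller of the two cubes. By the definition of $o_P$, the near part and the error in the far part are dominated by
\[
|Q|\bigl(|\av u_Q||\av v_Q|+|\av u_Q|\,o_Qv+|\av v_Q|\,o_Qu\bigr)+\Phi_Q\,,\qquad\Phi_Q:=\sum_{P\subseteq Q\text{ light}}\frac{\ell P}{\ell Q}|P|\,o_Pu\,o_Pv\,.
\]
This proves (3).

\emph{The sum over $Q$.} Let $\beta=\max\{0,1-p/q'\}$. Our assumption on the exponents says that $(n-1)\beta/p\le1$. So if $P$ is light in $Q$, then
\[
\frac{\ell P}{\ell Q}\lesssim\bigl(1+\av U_P/A'\bigr)^{-\beta}\le\bigl\langle(1+U/A')^{-\beta}\bigr\rangle_P\,,
\]
where the second step is Jensen's inequality. For fixed $P$, the sum of $\ell P/\ell Q$ over such $Q$ is geometric, and obeys the same bound. Hence
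\[
\sum_Q\Phi_Q\lesssim\int_R\mathsf Su\,\mathsf Sv\,(1+U/A')^{-\beta}\le A'\int_R(U/A')^{1-\beta}V\,.
\]
Since $(1-\beta)q'\le p$, H\"older's inequality gives (4).
\end{proof}

\subsection{Averaging over a Window}
Put $t_0=\lceil C\log\A\rceil$, with a large constant $C$. Let $\widehat{\mathcal E}(R)$ be the cubes that have depth $t_0$ in some exit. The next lemma says that if $\mu_R(u)$ is large, then a test function of the other type must send its mass to the exits.

\begin{lemma}\label{l.window}
Let $\lambda\ge L$, $0<A'\le\A$, and $\max\{\A A'/\lambda,t_0^2\}\le J\lesssim\A$. Let $u$ be watched in the $J$-window with top $R$, with $\N_Q(u)\lesssim A'|\av u_Q|$ in its tree. Suppose that $\av v_R\ne0$ and
\[
\N_R(v)\lesssim\A|\av v_R|\,,\qquad\tau_R(v)\lesssim\B|\av v_R|\,,\qquad|\mu_R(v)|\lesssim\lambda J/\A\,.
\]
If $|\mu_R(u)|>\Lambda\lambda$, where $\Lambda$ is large in terms of the implied constants, then
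\begin{equation}\label{e.alternative}
\sum_{P\in\mathcal E(R)}|P||\av v_P|\ge\tfrac18|R||\av v_R|\qquad\text{or}\qquad\sum_{P\in\widehat{\mathcal E}(R)}|P||\av v_P|\ge cJ|R||\av v_R|\,.
\end{equation}
Here $c>0$ depends only on $n$.
\end{lemma}

\begin{proof}
Normalize $\av u_R=\av v_R=1$, and call the two sums in \eqref{e.alternative} $\mathfrak e$ and $\widehat{\mathfrak e}$.

\emph{Selection of scales.} Put $H_t=|R|^{-1}\sum_{P\in\mathcal P_t}|P||\av v_P|$. This sequence is nondecreasing, and $1\le H_t\lesssim\A$. Let $J_m=\lceil2^{-m}J\rceil+t_0$, $s_0=0$ and $s_{m+1}=s_m+2J_m$. Then $s_{t_0}\le8J$. Since $H_t<4^{t_0}$, there is a first $m<t_0$ with $H_{s_{m+1}}\le4H_{s_m}$. Put $H=H_{s_m}$, so that $H\ge4^m$. Before this index the values $H_{s_{m'}}$ grow by at least a factor $4$ at each step, while $J_{m'}$ drops by at most a factor $2$. Thus
\begin{equation}\label{e.scales}
J\le J_mH\,,\qquad\sum_{t\le s_{m+1}}H_t\lesssim J_mH\,.
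\end{equation}
Let $\mathcal P=\mathcal P_{s_{m+1}}$. Let $\mathcal Q$ be the cubes of $\mathcal T(R)$ with depth in $[s_m,s_m+J_m)$, and apply Lemma~\ref{l.flux} to this family.

\emph{The upper bound.} Sum the right side of Lemma~\ref{l.flux}(3) over $\mathcal Q$, which occupies at most $J_m$ generations. By H\"older's inequality and \eqref{e.scales}, the result is dominated by
\[
(J_m\A\B+J_m\A+J_mH\A+\A A')|R|\lesssim\lambda J_mH|R|\,.
\]
We next bound $\sum_Q|Z_Qv\int\varphi_Qu|$. For $P\in\mathcal P$, put
\[
Y_P=|X_Rv|+\sum_{P\subsetneq I\subseteq R}\ \sum_{I'\in\ch(I)}|\av v_{I'}|+\sup_{P\subseteq I\subseteq R}\N_I(v)\,.
\]
Then $|Z_Qv|\lesssim Y_P$ whenever $P\subset Q\in\mathcal Q$. By \eqref{e.scales} and Kolmogorov's inequality for the maximal function, $\sum_P|P|Y_P\lesssim(|X_Rv|+J_mH+\A)|R|$. On each $P\in\mathcal P$ we have $|\av u_P|\le\frac32$ and $\av{|u|}_P\lesssim A'$. Since $\varphi_Q$ is Lipschitz,
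\[
\Bigl|\int\varphi_Qu\Bigr|\lesssim\sum_{P\in\mathcal P,\ P\subset Q}|P|\Bigl(1+A'\frac{\ell P}{\ell Q}\Bigr)\,.
\]
It follows that
\[
\sum_{Q\in\mathcal Q}\Bigl|Z_Qv\int\varphi_Qu\Bigr|\lesssim(J_m+A')\bigl(|X_Rv|+J_mH+\A\bigr)|R|\lesssim\lambda J_mH|R|\,.
\]
In the last step we used $J_m+A'\lesssim\A\le\lambda$, $|X_Rv|\lesssim\lambda$, and $A'(|X_Rv|+\A)\lesssim\lambda J\le\lambda J_mH$. On the other hand, \eqref{e.watched} gives $|Z_Qu|\ge|X_Ru|-C(J+A')\ge\frac12\Lambda\lambda$. So, for large $\Lambda$,
\begin{equation}\label{e.upper}
\sum_{Q\in\mathcal Q}\Bigl|\int\varphi_Qv\Bigr|\le\tfrac18J_mH|R|\,.
\end{equation}

\emph{The lower bound.} Let $\bar v=\sum_{P\in\mathcal P}\av v_P\one_P$, so that $\|\bar v\|_1\le4H|R|$. For $Q\in\mathcal Q$,
\begin{equation}\label{e.lower}
|Q||\av v_Q|\le\Bigl|\int\varphi_Qv\Bigr|+\int_Q(1-\varphi_Q)|\bar v|+\sum_{P\in\mathcal P,\ P\subset Q}\Bigl|\int_P\varphi_Q(v-\av v_P)\Bigr|\,.
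\end{equation}
We sum this over $\mathcal Q$. The left side adds up to at least $J_m(H|R|-\mathfrak e)$.

Consider the event that a point of $R$ lies in the layer of its cube of depth $t$. It has probability at most $\frac1{32}$, and these events are independent when the depths differ by multiples of $g$. Let $W$ be the set where more than $J_m/16$ of them occur, for $t\in[s_m,s_m+J_m)$. By Hoeffding's inequality, $|W|\lesssim e^{-c't_0}|R|$ for some $c'=c'(n)>0$. Since $\av{|\bar v|^q}_R\lesssim\A^q$, the choice of $t_0$ gives $\int_W|\bar v|\le|R|/4$. So the second term on the right of \eqref{e.lower} adds up to at most $\frac12J_mH|R|$.

In the third term, if $P$ is not an exit then $\ell P\le2^{-t_0}\ell Q$, and the integral is $O(2^{-t_0}\int_P|v|)$. If $P$ is an exit, replace $v$ by its averages on the cubes of depth $t_0$ in $P$. This shows that the integral is dominated by
\[
\frac{\ell P}{\ell Q}\Bigl(\sum_{P'\in\widehat{\mathcal E}(R),\ P'\subset P}|P'||\av v_{P'}|+2^{-t_0}\int_P|v|\Bigr)\,.
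\]
Since $\int_R|v|\lesssim\A|R|$, the third term adds up to at most $\frac18J_m|R|+C_n\widehat{\mathfrak e}$.

Combining these estimates with \eqref{e.upper}, we get $\frac14J_mH|R|\le J_m\mathfrak e+C_n\widehat{\mathfrak e}$. Divide by $J_mH$, which is at least $\max\{J_m,J\}$, to obtain \eqref{e.alternative}.
\end{proof}

\subsection{Testing on Doubled Cubes}
In case (iii) there is a simpler statement, valid for all exponents.

\begin{lemma}\label{l.buffer}
Assume \textup{(iii)}. Let $J=\lceil\A\rceil$, and let $u$ be watched in the $J$-window with top $R$. If $|\mu_R(u)|>\Lambda L$ and $\Lambda$ is large, then $|F_R|\ge2^{-n-1}|R|$.
\end{lemma}

\begin{proof}
Normalize $\av u_R=1$, and suppose that $|F_R|<2^{-n-1}|R|$. Let $\mathcal Q$ be the cubes of $\mathcal T(R)$ that are contained in $\frac12R$. Then $\sum_{\mathcal Q}|Q|\gtrsim J|R|$ and $\sum_{\mathcal Q}\int_{2Q}|u|^p\lesssim J\A^p|R|$. Let $\operatorname{osc}_Q$ be the oscillation on $Q$ of $T^j(u\one_{(2Q)^c})$. We claim that
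\begin{equation}\label{e.osc}
\sum_{Q\in\mathcal Q}|Q|\operatorname{osc}_Q\lesssim J|R|\,.
\end{equation}
Write $u=u\one_{R^c}+\sum\av u_P\one_P+\sum(u-\av u_P)\one_P$, with $P\in\mathcal P_{8J}$. The first piece contributes $O(\A(\ell Q/\ell R)^\eta)$ to $\operatorname{osc}_Q$, and the second contributes $O(1)$. In the third, a cube $P$ contributes at most a multiple of
\[
\min\{1,(\ell P/\ell Q)^\epsilon\}\,|Q|^{-1}\int_P|u-\av u_P|\,w_Q\,.
\]
Here we used cancellation if $\ell P<\ell Q$, in which case $P$ is either inside or outside of $2Q$. If $\ell P\ge\ell Q$, then $Q$ is disjoint from $P$. Multiplying by $|Q|$ and summing over $Q$, we get at most a multiple of
\[
\int_P|u-\av u_P|\log\frac{2\ell P}{\dist(\cdot,\partial P)}\lesssim\A|P|\,.
\]
This proves \eqref{e.osc}.

Hence some $Q\in\mathcal Q$ has both $\operatorname{osc}_Q\lesssim1$ and $\av{|u|^p}_{2Q}\lesssim\A^p$. With $v=b^k_Q$, as in \cite{HN},
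\[
\av{T^j(u\one_{(2Q)^c}),v}=\av{T^ju,v}-\av{u\one_{2Q},T^kv}=O(L|Q|)\,.
\]
By Lemma~\ref{l.X}(4), the left side is $|Q|(X_Qu+O(\A))$. Now \eqref{e.watched} gives $|X_Ru|\lesssim L$, which is a contradiction if $\Lambda$ is large.
\end{proof}

\subsection{Completion of the Proof of Proposition~\ref{p.bad}}
Any family of cubes of level $i$ can be covered by disjoint $J$-windows with tops in the family: take its maximal cubes, then its maximal cubes not yet covered, and so on. For such windows, \eqref{e.exit} and \eqref{e.theta} give
\begin{equation}\label{e.sumF}
\sum_R|F_R|\lesssim\begin{cases}|Q^0|/\gamma_i&\text{if only the leader is watched,}\\|Q^0|/\delta_1&\text{if both functions are watched.}\end{cases}
\end{equation}

In case (iii), apply Lemma~\ref{l.buffer}. Watching both functions gives (2). Watching the leader shows that the cubes with $|\mu_Q|>\Lambda L$ have $\sum|Q|\lesssim\A\sum_i|Q^0|/\gamma_i\lesssim\mathbf N|Q^0|$, which gives (1). From now on we are in one of the other cases, so Lemma~\ref{l.window} is available.

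\emph{The leader.} Fix $\lambda\ge L$ and a level $i$. Put
\[
A'=2^{-i/p_1'}\A\,,\qquad J=\lceil\A A'/\lambda\rceil+t_0^2\,.
\]
Cover the cubes of level $i$ with $|\mu_Q|>\Lambda\lambda$ by disjoint $J$-windows, and watch only the leader. We claim that the tops satisfy
\begin{equation}\label{e.count}
\sum_R|R|\lesssim|Q^0|/\delta_1\,.
\end{equation}
For each top $R$, let $u$ be the leader and let $v=b^k_R$. Since $\gamma_i^{-1/p_j'}\le A'$ for $j=1,2$, the hypotheses of Lemma~\ref{l.window} follow from \eqref{e.tree} and Lemma~\ref{l.X}(2).

Let $\mathcal F$ be a disjoint family of subcubes of $R$, with $\sum_{\mathcal F}|P||\av v_P|=\mathfrak m|R|$ and $\mathfrak m\ge\frac18$. The cubes with $\tau_P(v)>C_0\B|\av v_P|$ contribute at most $|R|/C_0\le|R|/16$ to this sum. By \eqref{e.maximal}, the other cubes have $|\av v_P|\lesssim\gamma_{i(P)}^{1/q'}\N_P(v)$. So H\"older's inequality gives $\mathfrak m|R|\lesssim(\sum_{\mathcal F}|P|\gamma_{i(P)})^{1/q'}\A|R|^{1/q}$, and therefore
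\begin{equation}\label{e.grade}
\mathfrak m\,\delta_1|R|\lesssim\sum_{P\in\mathcal F}|P|\gamma_{i(P)}\,.
\end{equation}
The exits have level $i$. Thus the first alternative in \eqref{e.alternative} gives $\delta_1|R|\lesssim\gamma_i|F_R|$. We may assume that $ct_0^2\ge\frac18$, and then the second alternative gives
\[
\delta_1|R|\lesssim\gamma_i|F_R|+\frac1J\sum_{P'\in\widehat{\mathcal E}(R),\ i(P')>i}|P'|\gamma_{i(P')}\,.
\]
A cube $P'$ in the last sum, of level $i'$, lies in a tree of $\mathfrak F_{i'}$. The top $S$ of that tree is strictly inside the exit that contains $P'$, at depth at most $t_0$. A given $S$ is related in this way to at most $t_0$ exits, over all the windows. By \eqref{e.forest}, the last sums add up over $R$ to at most
\[
t_0\sum_{i'>i}\gamma_{i'}\sum_{S\text{ a top in }\mathfrak F_{i'}}|S|\lesssim t_0\log\A\,|Q^0|\lesssim J|Q^0|\,.
\]
Together with \eqref{e.sumF}, this proves \eqref{e.count}.

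\emph{Proof of (1).} Take $\lambda=\lambda_0$, multiply \eqref{e.count} by $8J$, and sum over the $O(\log\A)$ levels. The cubes in (1) then satisfy
\[
\sum|Q|\lesssim\Bigl(\frac{\A^2}{\lambda_0}+\log^3\A\Bigr)\frac{|Q^0|}{\delta_1}\le\bigl(\A^\kappa+\A^{p_1'}\log^3\A\bigr)|Q^0|\,.
\]
If $p_1'-p_2'<2$, then $p_1'<\kappa$ and the second term is absorbed by the first. It remains to remove that term in case (i), when $p_1'-p_2'\ge2$. Then $\lambda_0\ge\A L$. Apply Lemma~\ref{l.X}(3) to the leader $u$ at $Q$ and to $v=b^k_Q$, and write $\mathsf T^j=T^j-\mathsf E^j$. H\"older's inequality and Lemma~\ref{l.X}(2) give $|\mu_Q|\lesssim L+\A^2\lesssim\lambda_0$. So, for large $\Lambda$, there are no cubes to count in (1).

\emph{Proof of (2).} By \eqref{e.count} with $\lambda=L$, there is a constant $\Lambda_1$ for which the cubes of level $i$ with $|\mu_Q|>\Lambda_1L$ are covered as required. Consider the cubes of level $i$ with $|\mu_Q|\le\Lambda_1L$ and $|\nu_Q|>\Lambda L$. Cover them by disjoint $J$-windows with $J=\lceil\A\rceil+t_0^2$, and watch both functions. Apply Lemma~\ref{l.window} with $\lambda=L$ and $A'=\A$, taking $u$ to be the companion and $v$ the leader. On each exit $P$ we have $|\av v_P|\le\frac32|\av v_R|$ and $\av{|v|}_P\lesssim\A|\av v_R|$. So either alternative in \eqref{e.alternative} gives $|R|\lesssim|F_R|$, and \eqref{e.sumF} finishes the proof.\qed

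\section{The Example}\label{s.example}

We prove Theorem~\ref{t.sharp}. It suffices to construct systems with constant $O(\A)$, for $\A\ge2$, and then to rescale $\A$. The operator imitates a Brownian motion with drift that is killed at an exponential time. The function $b^2$ is a discrete Girsanov density that removes the drift, and $b^1$ is a feedback control that uses it.

\subsection{The Operator}
Put $\beta=\delta_2^{-1/2}$ and $\Theta=c\,\Tl\A\delta_1^{-1/2}$, with a small constant $c$. We will choose a negative power $h$ of $2$, very small in terms of these numbers, and then a very large power $M$ of $2$. The dyadic cubes of side $M^{-2k}$, $k\ge0$, are the cubes of \emph{step} $k$.

All cubes of step $0$ are \emph{alive}. Each dyadic cube of side $M^{-2k-1}$ contains $M^n$ cubes of step $k+1$. Mark $hM^n$ of them, always in the same pattern. A cube of step $k+1$ is alive if it is unmarked and lies in an alive cube of step $k$.

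Fix real smooth functions $\varphi,\psi$, compactly supported in the open unit cube. Take $\varphi$ even and $\psi$ odd about the center, with $\int\varphi=\int\psi^2=1$. Let $\varphi_P,\psi_P$ be their affine copies on $P$. With $\rho_k=\max\{1-kh,0\}$, define $T=\sum_kT_k$ by
\[
T_kf=\Theta\rho_k\sum_{P\text{ alive, of step }k}\av{f\varphi_P}_P\bigl(\beta h\,\varphi_P+\sqrt h\,\psi_P\bigr)\,.
\]
The sum over $k$ is finite, so $T$ has a bounded kernel. Summing a geometric series over the steps shows that the kernel estimates hold with constant $O(\Theta\sqrt h)$, which is at most $1$ for small $h$. Testing on the unit cube,
\[
\mathbf T\ge\Theta\beta\sum_k\rho_kh(1-h)^k\gtrsim\Theta\beta=c\,\A^\kappa\Tl\,.
\]

Let $\bar\varphi,\bar\psi$ be the averages of $\varphi,\psi$ over the cubes of side $1/M$, with $\bar\psi$ renormalized so that $\int\bar\psi^2=1$. Define $\bar T$ and $\bar T_k$ with these functions. For fixed $h$, we have $\|T-\bar T\|\to0$ on every $L^s$ as $M\to\infty$. Fix $s\ge\max\{2,p_1,p_2,p_1',p_2'\}$. Our test functions will have normalized $L^s$ norms that are bounded independently of $M$. So it suffices to verify the testing conditions for $\bar T$, with $\frac12\Tl$ in place of $\Tl$.

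\subsection{The Test Functions on an Alive Cube}
Let $P$ be alive, of step $k_0$. Regard it as a probability space, and let $\mathbb E_k$ be the conditional expectation on the cubes of step $k_0+k$. Let $\varphi_k,\psi_k$ be the functions formed by the copies of $\bar\varphi,\bar\psi$ on these cubes. Let $\tau$ be the first $k$ for which the cube of step $k_0+k$ is not alive. The pairs $(\varphi_k,\psi_k)$ are independent, and independent of $\tau$, and $\mathbb P(\tau=k+1)=h(1-h)^k$. Also $\mathbb E\varphi_k=\mathbb E\psi_k^2=1$ and $\mathbb E\psi_k=\mathbb E\varphi_k\psi_k=0$. On $P$, the operator $T^P=\sum_{k\ge k_0}\bar T_k$ is given by
\[
T^Pf=\Theta\sum_{k<\tau}\rho_{k_0+k}\,\mathbb E_k[f\varphi_k]\,\bigl(\beta h\,\varphi_k+\sqrt h\,\psi_k\bigr)\,.
\]

\emph{The function $b^2_P$.} Let $k_2=\lceil\delta_2/h\rceil$ and $\pi=\mathbb P(\tau\le k_2)\simeq\delta_2$. Put
\[
b^2_P=\pi^{-1}\one_{\{\tau\le k_2\}}\prod_{k<k_2}(1-\beta\sqrt h\,\psi_k)\,.
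\]
This function has mean one. Since $\mathbb E|1-\beta\sqrt h\,\psi_k|^t\le1+C_t\beta^2h$ and $\beta^2hk_2\lesssim1$, we have $\|b^2_P\|_t\lesssim\delta_2^{-1/t'}$ for each fixed $t>1$. In particular $\|b^2_P\|_{p_2}\lesssim\A$. Finally,
\[
\mathbb E\bigl[(1-\beta\sqrt h\,\psi_k)(\beta h\,\varphi_k+\sqrt h\,\psi_k)\bigr]=0\,,
\]
and $b^2_P$ vanishes on $\{\tau>k_2\}$. Hence $(T^P)^*b^2_P=0$.

\emph{The function $b^1_P$.} Let $\theta=\beta/(4C_1)$, where the constant $C_1\ge1$ is at least $(s-1)\|\bar\psi\|_\infty^2$. Put $g_k=(1-h/\delta_1)^k$ and $x_0=0$, and define
\[
y_k=g_k-\theta x_k\,,\qquad x_{k+1}=x_k+y_k(\beta h+\sqrt h\,\psi_k)\,,\qquad z_{k+1}=y_{k+1}+g_k/\delta_1+\theta\beta y_k\,.
\]
These variables are independent of $\tau$. We set $b^1_P=z_\tau$.

We use the inequality $\|f+f'\|_s^2\le\|f\|_s^2+(s-1)\|f'\|_s^2$, valid for real $f,f'$ with $\mathbb E[f'\mid f]=0$ and $s\ge2$; see \cite{Ri}. Since $x_{k+1}=(1-\theta\beta h)x_k+\beta hg_k+\sqrt h\,y_k\psi_k$, this inequality and convexity give
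\begin{align*}
\|x_{k+1}\|_s^2&\le(1-\theta\beta h)\|x_k\|_s^2+\frac{\beta h}\theta g_k^2+2C_1h\bigl(g_k^2+\theta^2\|x_k\|_s^2\bigr)\\
&=\Bigl(1-\frac h{8C_1\delta_2}\Bigr)\|x_k\|_s^2+6C_1hg_k^2\,.
\end{align*}
We iterate this, and use $\delta_1\le\delta_2$. For some constant $c_1>0$, with $e_k=\exp(-c_1kh/\delta_2)$, we obtain
\begin{equation}\label{e.moments}
\|x_k\|_s\lesssim\delta_1^{1/2}e_k\,,\qquad\|y_k\|_s\lesssim e_k\,,\qquad\|z_{k+1}\|_s\lesssim g_k/\delta_1+e_k/\delta_2\,.
\end{equation}
For $1<t\le s$, it follows that $\|b^1_P\|_t^t\le\sum_kh\|z_{k+1}\|_s^t\lesssim\delta_1^{1-t}$. In particular $\|b^1_P\|_{p_1}\lesssim\A$.

The definitions give
\[
(1-h)y_{k+1}+hz_{k+1}=y_k(1-\theta\sqrt h\,\psi_k)\,.
\]
So the process that equals $y_k$ for $k<\tau$, and $z_\tau$ afterwards, is a martingale. By \eqref{e.moments} it is bounded in $L^s$, so it converges in $L^s$ to $b^1_P$. Hence $\mathbb Eb^1_P=y_0=1$, and $\mathbb E_k[b^1_P\varphi_k]=y_k$ on $\{\tau>k\}$. Therefore
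\[
\Theta^{-1}T^Pb^1_P=\sum_{k<\tau}\rho_{k_0+k}(x_{k+1}-x_k)+\beta h\sum_{k<\tau}\rho_{k_0+k}\,y_k(\varphi_k-1)\,.
\]
The terms of the second sum are martingale differences, so by \eqref{e.moments} this part has $L^s$ norm $O(\sqrt h)$. Summation by parts bounds the first sum by $|x_\tau|+h\sum_k|x_k|$. With $r=p_2'$, we have
\[
\|x_\tau\|_r^r\le\sum_kh\|x_{k+1}\|_s^r\lesssim\delta_1^{r/2}\delta_2\,,\qquad h\sum_k\|x_k\|_s\lesssim\delta_1^{1/2}\delta_2\,.
\]
As $\delta_2\le\delta_2^{1/r}=\A^{-1}$, we conclude that
\begin{equation}\label{e.Tb1}
\|T^Pb^1_P\|_{p_2'}\lesssim\Theta\bigl(\delta_1^{1/2}\A^{-1}+\sqrt h\bigr)=c\,\Tl+\Theta\sqrt h\,.
\end{equation}

\subsection{Arbitrary Cubes}
If a cube $P$ of step $k_0$ is not alive, put $b^j_P=\one_P$. Then $T^P$ and its transpose annihilate this function.

Given any cube $Q$, let $k_0\ge0$ be the smallest integer with $M^{-2k_0}\le\ell Q/4$. The cubes $P\subset Q$ of step $k_0$ cover at least $2^{-n}|Q|$. Let $b^j_Q$ be the sum of their functions $b^j_P$, normalized to have integral $|Q|$. These are systems of $p_j$-accretive functions with constant $O(\A)$.

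The operators $\bar T_k$ with $k\ge k_0$ act separately on each $P$. Their total contribution is controlled by \eqref{e.Tb1} for $j=1$, and vanishes for $j=2$. For $k<k_0$ we have $\ell Q<4M^{-2k}$, and the kernel of $\bar T_k$ is $O(\Theta\sqrt h\,M^{2kn})$. So these operators, or their transposes, contribute $O(\Theta\sqrt h\,\A)$ in total, at every point. Thus \eqref{e.test} holds for $\bar T$, with integrals over $2Q$, and with a constant $O(c\,\Tl+\Theta\sqrt h\,\A)$. Choosing first $c$, then $h$, and then $M$, completes the proof of Theorem~\ref{t.sharp}.\qed

\end{document}
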